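\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\rin}{\rho_{\rm in}}

\title{\bfseries Unconditional Alignment and Flocking in the Kinetic Cucker--Smale Model with Initial Data of Infinite Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

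\begin{abstract}
We determine when a Cucker--Smale flock of infinite mass reaches a common velocity. If the flock fills $\R^d$ at positive density, the communication weight $(1+|x|^2)^{-\beta/2}$ has to be integrable, and neither diameters nor moments are available. For bounded velocities, mass growth $R^\nu$ and $\nu<\beta\le\nu+1$, we prove that the velocities converge uniformly to a constant if and only if the large-scale averages of the initial momentum relative to that constant tend to zero. No smallness or coupling condition is imposed, and $\nu=0$ gives the classical threshold $\beta\le1$. For $d<\beta\le d+1$, stationary ergodic flocks, including the Poisson gas, align in mean square. For $d<\beta<d+1$ and quantitatively homogeneous data, we obtain the optimal algebraic rate and convergence to a travelling pattern. As a consequence, $N$ random agents at unit density flock in a time polylogarithmic in $N$. A layered solution shows that the exponent $d+1$ is optimal for uniform alignment when $d\ge2$.
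\end{abstract}

\section{Introduction}

\subsection{From finite flocks to flocks of infinite mass}
The Cucker--Smale (CS) model \cite{CS} describes agents that steer toward each other's velocities, with a strength that decays with distance. Its kinetic form \cite{HT,HL,CFRT} is
\begin{equation}\label{eq:model}
\partial_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot(F[f_t]f_t)=0,\qquad
F[f_t]=\kappa\int\psi(x-y)(w-v)\,f_t(\mathrm dy,\mathrm dw),
\end{equation}
where $\kappa>0$ and
\begin{equation}\label{eq:kernel}
\psi(x)=(1+|x|^2)^{-\beta/2}.
\end{equation}
The basic theorem of the subject says that if $\beta\le1$, every compactly supported flock aligns and stays together, whatever the coupling strength. For $\beta>1$ this is false.

That theorem concerns a flock which looks like a point from far away. A very large flock, seen from the inside, fills space at positive density. It is described by a measure $f_t$ of \emph{infinite mass}. The atomic case is the system
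\begin{equation}\label{eq:particles}
\dot x_i=v_i,\qquad \dot v_i=\kappa\sum_j\psi(x_i-x_j)(v_j-v_i),
\end{equation}
with no factor $1/N$. This is the thermodynamic scaling, as opposed to the mean-field scaling. A finite force now requires $\beta>d$, so the weight is always on the thin-tailed side of the classical threshold. We ask whether such a flock aligns nevertheless.

\subsection{Previous results for spatially extended data}
For probability measures, compactness of the support has been removed in several steps. Wang and Xue \cite{WX} allowed unbounded spatial support. Ha and Wang \cite{HW} allowed unbounded velocities as well and proved weak flocking under polynomial or exponential moment conditions. Markou \cite{M} proved weak flocking and confinement of characteristics for $\beta<1$, assuming a spatial second moment and a velocity moment of order $m>2/(1-\beta)$. He also obtained stretched-exponential rates for exponential tails. His paper is the starting point of this one. In all these works the mass outside a large ball is small, so a core drives the alignment and the tail is an error term. The infinite-particle system of \cite{WX2} has summable masses and is of the same type.

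Much less is known for infinite mass. Butt\`a and Marchioro \cite{BM} constructed the dynamics of infinitely many agents with alignment and repulsion. The long-time results that we know of concern small perturbations of a constant state. They include the kinetic model with noise and an integrable weight \cite{DFT} and Euler alignment systems with singular weights \cite{DMPW,BMTX}. For finite flocks with short-range weights, the flocking theorem of Morales, Peszek and Tadmor \cite{MPT} needs control of the density and a sufficiently strong coupling. We know of no earlier large-data alignment theorem for a flock of positive density in $\R^d$.

\subsection{Motivation and main results}
Suppose that balls of large radius $R$ centered in the flock have mass comparable to $R^\nu$, and put $s=\beta-\nu$. Communication at distance $R$ acts at rate $R^{-s}$, so it reaches distance $t^{1/s}$ by time $t$. The agents themselves travel a distance at most of order $t$. This suggests that communication wins when $s\le1$.

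The difficulty is that the agents may collapse into heavy clusters or filaments. A priori a unit ball can contain mass $t^\nu$ at time $t$. Dense filaments conduct momentum quickly, and they could rearrange small-scale fluctuations into a pattern at a scale that communication never catches up with. Our main estimate, Lemma~\ref{lem:stress}, excludes this. It shows that clustering must be paid for by dissipation, and that the available dissipation is too small to carry momentum beyond the distance $t^{1/s}$. This leads to three results.

The first is unconditional alignment in the range
\begin{equation}\label{eq:range}
\nu<\beta\le\nu+1,
\end{equation}
endpoint included. The velocities converge uniformly to $v_c$ exactly when the initial datum has large-scale mean velocity $v_c$. This parallels the stabilization criterion for the heat equation \cite{RE}. For random data, whose averages do not converge uniformly, we prove alignment in mean square.

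The second is flocking in the full sense. If $\nu=d$, $s<1$, and the initial averages converge like $R^{-\gamma}$ with $s<\gamma<1$, then the velocities converge like $t^{-\gamma/s}$ and every agent settles at a fixed position in the moving frame. For $N$ random agents at unit density on a torus of dimension $d\ge2$, the flocking time is at most a power of $\log N$. The diameter argument gives only the time scale $N^{s/d}$.

The third is optimality. For $d\ge2$, $\beta>d+1$ and any $\kappa>0$, there is a flock with a mean velocity in which a whole layer of agents never aligns.

Besides the clustering estimate, we use several standard devices: a Caccioppoli-type energy inequality, Doeblin minorization, the mass transport principle, and dyadic decomposition of empirical measures. The counterexample uses the cooperative structure of reflection-symmetric flocks, as does the atomic example in \cite{M}.

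Section~2 states the theorems and Section~3 constructs the dynamics. Section~4 contains the clustering and momentum estimates. Alignment is proved in Section~5, cohesion in Section~6 and sharpness in Section~7. Section~8 lists what remains open.

\section{Setting and main theorems}
Let $d\ge1$, $\kappa>0$, $0\le\nu\le d$ and $s=\beta-\nu>0$. The datum $\fin$ is a nonzero nonnegative Radon measure on $\R^{2d}$ with bounded velocity support and spatial marginal $\rin$. Fix a vector $v_c$, the candidate for the velocity of the flock. Rescaling time changes only $\kappa$, so we assume throughout that $|v-v_c|\le1$ on $\operatorname{supp}\fin$.

Agents are labelled by $z=(x,v)\in\operatorname{supp}\fin$. A prime denotes evaluation at a second label $z'$, and we write $\mathrm df=\fin(\mathrm dz)$ and $\mathrm df'=\fin(\mathrm dz')$. In the frame moving with $v_c$, the characteristics satisfy
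\begin{equation}\label{eq:char}
\dot X_t=V_t,\qquad \dot V_t=\kappa\int\psi(X_t-X_t')(V_t'-V_t)\dd f',\qquad (X_0,V_0)=(x,v-v_c).
\end{equation}
A \emph{Lagrangian solution} is a Borel solution of \eqref{eq:char} with $V$ bounded on finite time intervals. Then $f_t=(X_t+tv_c,V_t+v_c)_\#\fin$ solves \eqref{eq:model} weakly. Theorem~\ref{thm:existence} gives existence and uniqueness for all the data considered below. We put
\[
\rho_t=(X_t)_\#\fin,\quad j_t=(X_t)_\#(V_t\fin),\quad U(t)=\sup_z|V_t(z)|,\quad D(t)=\int_0^tU .
\]

\begin{definition}[Dimension of a flock]
The datum is \emph{$\nu$-dimensional} if there are $c_0,C_0>0$ and $R_0\ge1$ such that, for all $R\ge R_0$,
\begin{equation}\label{eq:dim}
\rin(B_R(y))\le C_0R^\nu\quad(y\in\R^d),\qquad \rin(B_R(x))\ge c_0R^\nu\quad(x\in\operatorname{supp}\rin).
\end{equation}
\end{definition}
Compactly supported flocks have dimension $0$, infinite columns dimension $1$, and lattices or uniform continua dimension $d$.

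\begin{definition}[Averages at scale $R$]
Let $\cT_R$ be the set of $(1/R)$-Lipschitz functions supported in some ball of radius $R$. For a signed or vector-valued measure $\mu$ on $\R^d$, set
\[
\|\mu\|_R=R^{-\nu}\sup_{\varphi\in\cT_R}\Big|\int\varphi\dd\mu\Big|.
\]
\end{definition}

\begin{theorem}[Unconditional alignment]\label{thm:align}
Let $\fin$ be $\nu$-dimensional and let $\nu<\beta\le\nu+1$. Then, for every $\kappa>0$,
\begin{equation}\label{eq:iff}
\lim_{t\to\infty}U(t)=0\qquad\Longleftrightarrow\qquad\lim_{R\to\infty}\|j_0\|_R=0 .
\end{equation}
\end{theorem}
For $\nu=0$ the condition on the right says that $v_c$ is the mean velocity. For $\nu>0$ it holds, for instance, whenever $v-v_c\in L^p(\fin)$ for some $p<\infty$.

\begin{theorem}[Alignment of ergodic flocks]\label{thm:ergodic}
Let $d<\beta\le d+1$ and $Q=[0,1)^d$. Let $\fin$ be a random measure that is stationary and ergodic under spatial translations, with velocities in a fixed ball. Assume that $\E\rin(Q)>0$ and that $\E e^{a\rin(Q)}<\infty$ for some $a>0$. Define $v_c=\E\int_{\{x\in Q\}}v\dd f\,/\,\E\rin(Q)$. Then, for every $\kappa>0$,
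\[
\lim_{t\to\infty}\E\int_{\{x\in Q\}}|V_t|^2\dd f=0 .
\]
\end{theorem}
No lower bound on the density is assumed here. The theorem covers \eqref{eq:particles} with Poisson positions and independent, identically distributed bounded velocities.

\begin{theorem}[Unconditional flocking with the optimal rate]\label{thm:flock}
Let $\nu=d$ and $0<s<\gamma<1$. Assume that, for some $A\ge1$,
\begin{equation}\label{eq:disc}
\|\rin-\mathrm dx\|_R+\|j_0\|_R\le AR^{-\gamma}\qquad(R\ge1).
\end{equation}
Then, for every $\kappa>0$, there is a map $X_\infty$ such that
\begin{gather}
U(t)\le CA^p(1+t)^{-\gamma/s},\label{eq:rate}\\
\sup_{t,z}|X_t(z)-x|\le CA^p,\qquad \sup_z|X_t(z)-X_\infty(z)|\le CA^p(1+t)^{1-\gamma/s}.\label{eq:cohesion}
\end{gather}
Here $p=p(d,\beta)$ and $C=C(d,\beta,\gamma,\kappa)$. The exponent in \eqref{eq:rate} is attained when $\rin=\mathrm dx$ and $v-v_c=(1+|x|^2)^{-\gamma/2}e_1$.
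\end{theorem}

\begin{corollary}[Flocking in the thermodynamic scaling]\label{cor:N}
Let $d\ge2$, $s=\beta-d$ and $0<s<\gamma<1$. Consider \eqref{eq:particles} for $N\ge2$ agents on the torus $\R^d/L\mathbb Z^d$, where $L^d=N$, with the periodized weight $\sum_k\psi(\cdot+Lk)$. Take independent uniform positions and, independently of them, i.i.d.\ velocities with $|v_i|\le\frac12$. Put $v_c=N^{-1}\sum_iv_i(0)$. With probability at least $1-N^{-1}$, for all $i$ and all $t\ge0$,
\[
|v_i(t)-v_c|\le C(\log N)^{2p}(1+t)^{-\gamma/s},\qquad
\Big|\int_0^t(v_i-v_c)\Big|\le C(\log N)^{2p},
\]
where $C$ does not depend on $N$.
\end{corollary}

\section{Existence theory for infinite mass}
\begin{theorem}[Existence and uniqueness]\label{thm:existence}
Let $\beta>\nu$, and assume that for some $A$
\begin{equation}\label{eq:log}
\rin(B_R(y))\le AR^\nu\log(e+|y|+R)\qquad(y\in\R^d,\ R\ge1).
\end{equation}
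Then \eqref{eq:char} has a unique global Lagrangian solution, and $U\le1$. If $\fin$ is $\nu$-dimensional, then $U$ is locally Lipschitz and nonincreasing.
\end{theorem}

\begin{proof}
\emph{Step 1: maximum principle.} Suppose that $\kappa\int\psi(X_t-X_t')\dd f'\le\lambda$ for all labels and all $t\le T$. Such a $\lambda$ exists if the mass is finite or the datum is $\nu$-dimensional. For a unit vector $e$, put $h=V_t\cdot e$ and $H=\sup_zh$. Then $H$ is Lipschitz and $\dot h+\lambda h\le\lambda H$. Integrating and taking the supremum gives $\dot H\le0$. Hence $U$ is Lipschitz and nonincreasing.

\emph{Step 2: truncation.} Restrict the integral in \eqref{eq:char} to $|x'|\le n$, keeping all labels $z$. The right-hand side is locally Lipschitz in the supremum norm of $(X-x,V)$. Picard's theorem and Step~1 give a global solution $(X^n,V^n)$ with $|V^n|\le1$.

Let $(X,V)$ be either $(X^m,V^m)$ with $m\ge n$ or any Lagrangian solution, and put $\delta_t=|X_t-X^n_t|+|V_t-V_t^n|$. On $[0,T]$ the displacements are bounded, and $|\nabla\psi|\le C\psi$. Thus $\delta_t$ is bounded and
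\[
\dot\delta_t\le\delta_t+C\int\psi(x-x')\big(\delta_t+\delta_t'+\mathbf 1_{\{|x'|>n\}}\big)\dd f' .
\]
Let $\omega(x)=e+|x|$. Summing over dyadic shells, \eqref{eq:log} gives
\[
\int\psi(x-x')\,\omega(x')^\theta\dd f'\le C\omega(x)^\theta\log\omega(x)\qquad(0\le\theta\le s/2).
\]
Fix $t_0$ and a constant $B$. For $0\le t-t_0\le s/(4B)$, set
\[
a_n=n^{-s/4}+\sup_z\delta_{t_0}\omega^{-s/4},\qquad \bar\delta_t=a_n\,\omega^{s/4+B(t-t_0)},\qquad M=\sup_{t,z}\delta_t/\bar\delta_t .
\]
Since $\mathbf 1_{\{|x'|>n\}}\le\bar\delta_t'$, we have $\dot\delta_t\le C(M+1)\bar\delta_t\log\omega$. Integration gives $M\le1+C(M+1)/B$, so $M\le3$ if $B=2C$. As $\delta_t$ is bounded, it follows that
\[
\delta_t\omega^{-s/4}\le C(\delta_t\omega^{-s/2})^{1/2}\le Ca_n^{1/2}.
\]
Starting from $t_0=0$, finitely many such steps give $\sup_{t\le T,\,z}\delta_t\omega^{-s/4}\to0$ as $n\to\infty$. The truncated solutions therefore converge, their limit solves \eqref{eq:char} by dominated convergence, and every Lagrangian solution equals this limit.
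\end{proof}

The construction shows that the solution depends measurably on $\fin$. By uniqueness, it commutes with translations and reflections of the datum.

\section{Control of clustering and the main momentum estimate}\label{sec:main}
In this section $\fin$ is $\nu$-dimensional and $0<s\le1$. Constants depend only on $d,\nu,\beta,\kappa,c_0,C_0$. In particular they do not depend on $R_0$. Put $r_0=R_0^{\nu+2}$, and fix $T>0$ and two lengths
\begin{equation}\label{eq:scales}
R\ge r\ge r_0+D(T).
\end{equation}
No agent moves farther than $r$ during $[0,T]$. Hence, for $t\le T$, $\ell\ge r$ and all $y$,
\begin{equation}\label{eq:mass}
\rho_t(B_\ell(y))\le C\ell^\nu,\qquad \int_{|y-x'|\ge\ell}\psi(y-x')\,\rho_t(\mathrm dx')\le C\ell^{-s}.
\end{equation}
No comparable bound is known below the scale $r$. Let $\chi(x)=\min\{1,(2-|x|)_+\}$, and split the weight into a near and a far part:
\[
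\psi_{\rm n}=\chi(\cdot/r)^2\psi,\qquad \psi_{\rm f}=\psi-\psi_{\rm n}.
\]
We write $Z=X_t-X_t'$. The next lemma bounds the total flux of momentum carried by the near interactions, however the agents cluster.

\begin{lemma}[Bound on the near stress]\label{lem:stress}
For every $y\in\R^d$,
\begin{equation}\label{eq:stress}
\int_0^T\!\!\iint_{\{X_t\in B_{3R}(y)\}}\psi_{\rm n}(Z)\,|Z|\,|V_t-V_t'|\dd f\dd f'\dd t\le CR^\nu r^{2-s}.
\end{equation}
\end{lemma}

\begin{proof}
Nothing moves once $U$ vanishes, so we may assume $U>0$. Let $w=R^{-\nu}e^{-|X_t-y|/R}$. By \eqref{eq:scales} and \eqref{eq:mass},
\[
\int w\dd f\le C,\qquad|\dot w|\le\frac Urw,\qquad|w-w'|\le C\frac{|Z|}rw\quad\text{if }|Z|\le2r .
\]
Define the local energy, the local dissipation and a measure of clustering by
\[
e=\int w|V_t|^2\dd f,\quad
\cD=\iint w\psi_{\rm n}(Z)|V_t-V_t'|^2\dd f\dd f',\quad
\cE=\iint w\psi_{\rm n}(Z)|Z|^2\dd f\dd f',
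\]
and put $g=(1+r^{s-2}\cE)^{1/2}$. The left side of \eqref{eq:stress} is at most $CR^\nu\int_0^T\sqrt{\cE\cD}$. Also $e\le CU^2$. Finally \eqref{eq:dim} gives $\cE(0)\le C(R_0^{\nu+2}+r^{2-s})\le Cr^{2-s}$, so $g(0)\le C$.

\emph{Step 1: clustering costs dissipation.} We have $|\nabla(\psi_{\rm n}(Z)|Z|^2)|\le C\chi(Z/r)\psi(Z)|Z|$. By \eqref{eq:mass},
\[
\iint_{\{|Z|\le2r\}}w\psi(Z)|Z|^2\dd f\dd f'\le\cE+Cr^{2-s}\le Cr^{2-s}g^2 .
\]
The Cauchy--Schwarz inequality gives $\dot\cE\le Ur^{-1}\cE+Cr^{1-s/2}g\sqrt\cD$, and therefore
\[
\dot g\le\frac U{2r}\,g+Cr^{s/2-1}\sqrt\cD .
\]
Since $\int_0^TU\le r$, we obtain
\begin{equation}\label{eq:g}
g(t)\le C+Cr^{s/2-1}\int_0^t\sqrt\cD .
\end{equation}

\emph{Step 2: the available dissipation.} By \eqref{eq:mass}, the far force on any agent is at most $Cr^{-s}U$. For the near force we use
\[
2V_t\cdot(V_t'-V_t)=|V_t'|^2-|V_t|^2-|V_t-V_t'|^2
\]
and symmetrize:
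\[
\iint w\psi_{\rm n}\big(|V_t'|^2-|V_t|^2\big)\dd f\dd f'
=\frac12\iint(w-w')\psi_{\rm n}\big(|V_t'|^2-|V_t|^2\big)\dd f\dd f'\le\frac{CU}r\sqrt{\cE\cD}.
\]
The derivative of $w$ contributes at most $CU^3/r\le Cr^{-s}U^2$. Young's inequality now yields
\[
\dot e\le-\frac\kappa2\cD+Cr^{-s}U^2g^2 .
\]
The function $(e+U^2)^{1/2}$ lies between $U$ and $CU$, and $\dot U\le0$. Hence
\[
\frac{\mathrm d}{\mathrm dt}(e+U^2)^{1/2}\le-c\,\frac\cD U+Cr^{-s}Ug^2 .
\]
Integrating, and using Cauchy--Schwarz in time, we get
\begin{equation}\label{eq:sqrtD}
\Big(\int_0^t\sqrt\cD\Big)^2\le\int_0^tU\int_0^t\frac\cD U\le Cr\Big(1+r^{-s}\int_0^tUg^2\Big).
\end{equation}

\emph{Step 3: closing the estimate.} Substituting \eqref{eq:sqrtD} into \eqref{eq:g} gives
\[
g(t)^2\le C+Cr^{s-1}+\frac Cr\int_0^tUg^2 .
\]
Because $s\le1$ and $\int_0^TU\le r$, Gr\"onwall's lemma gives $g\le C$ on $[0,T]$. Thus $\cE\le Cr^{2-s}$, and \eqref{eq:sqrtD} becomes $\int_0^T\sqrt\cD\le Cr^{1-s/2}$. It follows that $\int_0^T\sqrt{\cE\cD}\le Cr^{2-s}$.
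\end{proof}

The far interactions act on test functions through the operator
\[
\cK_t\varphi(x)=\kappa\int\psi_{\rm f}(x-x')\big(\varphi(x)-\varphi(x')\big)\,\rho_t(\mathrm dx').
\]

\begin{lemma}[Large-scale momentum balance]\label{lem:momentum}
For $\varphi\in\cT_R$ and $t\le T$,
\begin{equation}\label{eq:balance}
\Big|\int\varphi\dd(j_t-j_0)+\int_0^t\!\!\int\cK_\tau\varphi\dd j_\tau\dd\tau\Big|\le CR^{\nu-1}r^{2-s}.
\end{equation}
In particular, if $R^s=Kr$ with $K\ge1$, then
\begin{equation}\label{eq:slow}
\|j_T-j_0\|_R\le CK^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi_{\rm n}$ and $\psi_{\rm f}$ are even,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\varphi\dd j_t+\int\cK_t\varphi\dd j_t
&=\int V_t\,\frac{\mathrm d}{\mathrm dt}\varphi(X_t)\dd f\\
&\quad-\frac\kappa2\iint\psi_{\rm n}(Z)\big(\varphi(X_t)-\varphi(X_t')\big)(V_t-V_t')\dd f\dd f'.
\end{align*}
The first term on the right is at most $CR^{\nu-1}U^2$ in size, so its time integral is at most $CR^{\nu-1}r$. In the second term, $|\varphi(X_t)-\varphi(X_t')|\le|Z|/R$, and $X_t$ lies in a fixed ball of radius $3R$. Lemma~\ref{lem:stress} gives \eqref{eq:balance}.

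Next, \eqref{eq:mass} gives
\[
\int|\cK_t\varphi|\dd\rho_t\le CR^\nu\sum_{\ell=2^kr,\ k\ge0}\ell^{-s}\min\{1,\ell/R\}.
\]
The sum is at most $CR^{-s}$ if $s<1$, and at most $CR^{-1}\log(2R/r)$ if $s=1$. We also have $|j_t|\le U\rho_t$, $D(T)\le r$ and $r^{2-s}/R\le r/R^s$. Hence $\|j_T-j_0\|_R\le CK^{-1}\log(2K)$, which implies \eqref{eq:slow}.
\end{proof}

\section{Uniform alignment and alignment of ergodic flocks}
Fix an even Lipschitz function $\eta$ with integral one that is positive in the open ball $B_{1/2}$ and vanishes outside it. Put
\[
\zeta=\eta*\eta,\qquad \eta_R=R^{-\nu}\eta(\cdot/R),\qquad \zeta_R=R^{-\nu}\zeta(\cdot/R).
\]
Then $\|\zeta_R*\mu\|_\infty\le C\|\mu\|_R$. The following lemma replaces the localized coercivity estimate of \cite{M}. The mass outside the ball is now infinite, and the error term is the mean momentum inside it.

\begin{lemma}[Localized velocity coercivity]\label{lem:doeblin}
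Let $\fin$ be $\nu$-dimensional, and let $R=R(t)\ge8(r_0+D(t))$ be continuous. Then, for almost every $t$,
\begin{equation}\label{eq:doeblin}
\dot U\le R^{-s}\big(-cU+C\|\zeta_R*j_t\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi\ge\psi_*:=cR^{-s}\zeta_R$. Agents that start within $R/4$ of $x$ are within $R/2$ of $X_t$ at time $t$. So \eqref{eq:dim} gives $a_*:=\kappa\,\psi_**\rho_t(X_t)\ge cR^{-s}$. Take $h=V_t\cdot e$ and $\lambda$ as in Step~1 of Theorem~\ref{thm:existence}. Use $h'\le U$ in the part of the force with weight $\psi-\psi_*$. This gives
\[
\dot h+\lambda h\le(\lambda-a_*)U+\kappa\|\psi_**j_t\|_\infty\le(\lambda-cR^{-s})U+CR^{-s}\|\zeta_R*j_t\|_\infty .
\]
Multiply by $e^{\lambda t}$, integrate over a short time interval, and take the supremum over $z$ and $e$. Since $U$ is locally Lipschitz, \eqref{eq:doeblin} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:align}]
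Suppose that $\|j_0\|_R\to0$. Let $K\ge8$, $r(t)=r_0+t$ and $R(t)=(Kr(t))^{1/s}$. By \eqref{eq:slow} and \eqref{eq:doeblin},
\[
\dot U\le\frac1{K(r_0+t)}\Big(-cU+C\|j_0\|_{R(t)}+CK^{-1/2}\Big),
\]
with $c,C$ independent of $K$. If $U$ decreased to a positive limit, we could fix $K$ so large that the bracket is below a negative constant for all large $t$. This is impossible, because $(r_0+t)^{-1}$ is not integrable. So $U\to0$.

Conversely, fix $T$ and $r=r_0+T$, and let $K\to\infty$ in \eqref{eq:slow}. By \eqref{eq:mass}, $\|j_T\|_R\le CU(T)$. Hence $\limsup_{R\to\infty}\|j_0\|_R\le CU(T)$ for every $T$.
\end{proof}

\begin{remark}[Borderline weights]
Section~\ref{sec:main} uses only that $\psi$ is even, that $\psi\le C(1+|x|)^{-\beta}$, and that $(1+|x|)|\nabla\psi|\le C\psi$. Let $\psi$ be positive, radial and nonincreasing, with these properties for $\beta=\nu+1$. Then \eqref{eq:doeblin} holds with $R^\nu\psi(R)$ in place of $R^{-s}$. So \eqref{eq:iff} holds as soon as
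\[
\int^\infty r^\nu\psi(r)\dd r=\infty .
\]
For $\nu=0$ this is the usual heavy-tail condition.
\end{remark}

For random data the bounds \eqref{eq:dim} may fail. We use the same mechanism in expectation.

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Take $\nu=d$. By the Borel--Cantelli lemma, \eqref{eq:log} holds almost surely, so the solution exists and is translation covariant. For a covariant quantity $g(z)$, write $\mathsf M[g]=\E\int_{\{x\in Q\}}g\dd f$. Stationarity gives the Campbell formula and the mass transport principle \cite{LP}:
\[
\E\int\varphi(X_t)g\dd f=\mathsf M[g]\int\varphi\dd x,\qquad
\mathsf M\Big[\int h(z,z')\dd f'\Big]=\mathsf M\Big[\int h(z',z)\dd f'\Big].
\]
On finite time intervals, all time derivatives below are dominated by a multiple of $1+\int\psi(x-x')\dd f'$. This function has finite $\mathsf M$-mean because $\E\rin(Q)^2<\infty$. Constants may now depend on the law of $\fin$.

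\emph{Step 1: dissipation and clustering.} For $R\ge1$, let $m(Z)=R|Z|(R^2+|Z|^2)^{-1/2}$, which is comparable to $\min\{|Z|,R\}$. Put
\[
\cV=\mathsf M[|V_t|^2],\qquad \cD=\mathsf M\Big[\int\psi(Z)|V_t-V_t'|^2\dd f'\Big],\qquad \cE=\mathsf M\Big[\int\psi(Z)m(Z)^2\dd f'\Big].
\]
Mass transport gives $\dot\cV=-\kappa\cD$. Hence
\[
\int_0^\infty\cD<\infty,\qquad \int_0^t\sqrt\cD\le C\sqrt t,\qquad \liminf_{t\to\infty}t\,\cD(t)=0 .
\]
Since $|\nabla(\psi m^2)|\le C\psi m$, we have $\dot\cE\le C\sqrt{\cE\cD}$. Summing over unit cubes gives $\cE(0)\le CR^{2-s}$. Therefore
\begin{equation}\label{eq:Eerg}
\sqrt{\cE(t)}\le CR^{1-s/2}+C\sqrt t\le CR^{1-s/2}\qquad(t\le R^s).
\end{equation}

\emph{Step 2: the mean momentum.} Let $J_R(t)=\int\zeta_R(X_t)V_t\dd f$. We have
\[
|\zeta_R(X_t)-\zeta_R(X_t')|\le CR^{-d-1}m(Z)\big(\mathbf 1_{B_R}(X_t)+\mathbf 1_{B_R}(X_t')\big).
\]
Symmetrizing the force therefore gives $\E|\dot J_R|\le CR^{-1}(1+\sqrt{\cE\cD})$. If $R^s=Kt$ with $K,t\ge1$, then \eqref{eq:Eerg} yields
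\[
\E|J_R(t)|\le\E|J_R(0)|+CtR^{-1}+CR^{-s/2}\sqrt t\le\E|J_R(0)|+CK^{-1/2}.
\]
By the mean ergodic theorem and the choice of $v_c$, $\E|J_R(0)|\to0$ as $R\to\infty$.

\emph{Step 3: coercivity.} Subtract from $V_t$ its mean with respect to the measure $\zeta_R(X_t)\dd f$, and apply Cauchy--Schwarz. This gives
\[
\int\zeta_R(X_t)|V_t|\dd f\le|J_R(t)|+\Big(\iint\zeta_R(X_t)\zeta_R(X_t')|V_t-V_t'|^2\dd f\dd f'\Big)^{1/2}.
\]
Moreover, $\zeta_R(X_t)\zeta_R(X_t')\le CR^s\zeta_R(X_t)\psi(Z)$. Taking expectations with $R^s=Kt$, we find
\[
\cV(t)\le\mathsf M[|V_t|]\le\E|J_R(0)|+CK^{-1/2}+C\sqrt{Kt\,\cD(t)} .
\]
Let $t\to\infty$ along a sequence on which $t\,\cD(t)\to0$, and then let $K\to\infty$. Since $\cV$ is nonincreasing, $\cV(t)\to0$.
\end{proof}

\section{Algebraic velocity decay and spatial cohesion}
Assume the hypotheses of Theorem~\ref{thm:flock}. Testing \eqref{eq:disc} with tent functions gives \eqref{eq:dim} with $c_0,C_0$ depending only on $d$ and with $R_0=CA^{1/s}$. In particular $A\le r_0^s$, and the constants in Lemmas~\ref{lem:stress}, \ref{lem:momentum} and~\ref{lem:doeblin} do not depend on $A$. Let $A_0\in[0,A]$ be such that $\|\rin-\mathrm dx\|_R\le A_0R^{-\gamma}$ for $R\ge1$.

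We compare the large-scale momentum with the linear flow generated by
\[
\cL\varphi(x)=\kappa\int\psi(x-x')\big(\varphi(x)-\varphi(x')\big)\dd x'.
\]
The semigroup $e^{-t\cL}$ is convolution with a probability measure. Since $s<1$,
\begin{equation}\label{eq:L1}
\|\cL\eta_R\|_{L^1}+\|\cL\zeta_R\|_{L^1}\le C\int\psi(x)\min\{1,|x|/R\}\dd x\le CR^{-s}.
\end{equation}

\begin{lemma}[Linear evolution at large scales]\label{lem:linear}
Under \eqref{eq:scales},
\begin{equation}\label{eq:linear}
\big\|\zeta_R*j_T-e^{-T\cL}(\zeta_R*j_0)\big\|_\infty\le C(1+TR^{-s})\,\Theta,\qquad \Theta:=\frac{r^{2-s}}R+\frac{A_0r^{1-s}}{R^\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: replacing $\cK_t$ by $\cL$.} No agent moves farther than $r$. Hence, for $t\le T$ and $\ell\ge r$,
\[
\|\rho_t-\mathrm dx\|_\ell\le\delta(\ell):=A_0\ell^{-\gamma}+Cr/\ell .
\]
Let $\varphi\in\cT_R$ be supported in $B_R(y)$. We claim that
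\begin{equation}\label{eq:KL}
\int|\cK_t\varphi-\cL\varphi|\dd\rho_t\le CR^d\,\Theta/r .
\end{equation}
The part of $\cL\varphi$ with weight $\psi_{\rm n}$ is supported in $B_{3R}(y)$ and bounded by $Cr^{1-s}/R$, so it satisfies this bound. For the rest, write
\[
\psi_{\rm f}=\sum_{\ell=2^kr,\ k\ge0}\psi_\ell,\qquad\psi_\ell=\big(\chi(\cdot/2\ell)^2-\chi(\cdot/\ell)^2\big)\psi .
\]
Each $\psi_\ell$ is supported in $B_{4\ell}$, and $|\psi_\ell|+\ell|\nabla\psi_\ell|\le C\ell^{-\beta}$. We must estimate the $L^1(\rho_t)$ norm of
\[
I_\ell(x)=\int\psi_\ell(x-x')\big(\varphi(x)-\varphi(x')\big)\,\big(\rho_t(\mathrm dx')-\mathrm dx'\big).
\]

Suppose that $\ell\le R$. As a function of $x'$, the integrand belongs to $C\ell^{1-\beta}R^{-1}\cT_{4\ell}$. It vanishes unless $x\in B_{5R}(y)$. Thus $\int|I_\ell|\dd\rho_t\le CR^{d-1}\ell^{1-s}\delta(\ell)$.

Suppose that $\ell>R$. The term containing $\varphi(x)$ is supported in $B_R(y)$ and bounded by $C\ell^{-s}\delta(\ell)$. In the other term, $\psi_\ell(x-\cdot)\varphi$ belongs to $C\ell^{-\beta}\cT_R$ and vanishes unless $x\in B_{5\ell}(y)$. Thus $\int|I_\ell|\dd\rho_t\le CR^d\ell^{-s}\delta(R)$.

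For $\ell\le R$ we have $\ell\,\delta(\ell)\le R\,\delta(R)$. So in both cases the bound is $CR^d\ell^{-s}\delta(R)$. The sum over $\ell$ is at most $CR^dr^{-s}\delta(R)\le CR^d\Theta/r$, which proves \eqref{eq:KL}.

\emph{Step 2: Duhamel's formula.} Let $u(t)=\eta_R*j_t$. Apply \eqref{eq:balance} and \eqref{eq:KL} to the translates of $R^d\eta_R$, and use $D(T)\le r$. We obtain
\[
H(t):=u(t)-u(0)+\int_0^t\cL u(\tau)\dd\tau,\qquad\|H(t)\|_\infty\le C\Theta\quad(t\le T).
\]
The function $q=u-H$ solves $\dot q+\cL q=-\cL H$ with $q(0)=u(0)$. Convolving once more with $\eta_R$ gives
\[
\zeta_R*j_T-e^{-T\cL}(\zeta_R*j_0)=\eta_R*H(T)-\int_0^Te^{-(T-t)\cL}\big((\cL\eta_R)*H(t)\big)\dd t .
\]
Now \eqref{eq:L1} gives \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flock}]
Let $r(t)=r_0+D(t)$ and $R(t)=(\varepsilon t)^{1/s}$. Fix $\varepsilon$ so that $n:=c/\varepsilon=2/s$, where $c$ is the constant in \eqref{eq:doeblin}. For $t\ge r_0$ we have $r(t)\le2t$. Since $s<1$, there is $t_0=Cr_0\ge r_0$ such that $R(t)\ge8r(t)$ for $t\ge t_0$.

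By \eqref{eq:disc}, $\|e^{-t\cL}(\zeta_R*j_0)\|_\infty\le CAR^{-\gamma}$. Lemmas~\ref{lem:doeblin} and~\ref{lem:linear} therefore give, for $t\ge t_0$,
\[
\dot U\le-\frac ntU+\frac Ct\,h(t),\qquad h(t):=r(t)^{2-s}t^{-1/s}+A\,r(t)^{1-s}t^{-\gamma/s}.
\]
Multiply by $t^n$ and integrate. Since $r$ is nondecreasing and $n>1/s$,
\begin{equation}\label{eq:U}
U(t)\le(t_0/t)^n+Ch(t).
\end{equation}
Now use $\dot r=U$, together with $r\le2t$ and $A\le r^s$:
\[
\dot r\le(t_0/t)^n+C\Big(t^{-1-(1-s)^2/s}+t^{-\gamma/s}\Big)r .
\]
The coefficient of $r$ is integrable on $[1,\infty)$, because $s<1$ and $\gamma>s$. The first term has integral at most $Ct_0$ over $[t_0,\infty)$. Gr\"onwall's lemma gives $\sup_tr(t)\le Cr_0$.

Since $r_0=CA^{(d+2)/s}$, substituting this bound in \eqref{eq:U} proves \eqref{eq:rate} for $t\ge t_0$. For $t\le t_0$ it follows from $U\le1$. Integration in time gives \eqref{eq:cohesion}.

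It remains to treat the example. It satisfies \eqref{eq:disc} with $A_0=0$, and $r$ is bounded. Take $R^s=Kt$, with $K$ so large that \eqref{eq:L1} gives $\|e^{-t\cL}\zeta_R-\zeta_R\|_{L^1}\le\frac12$. The nonnegative function $e^{-t\cL}\zeta_R$ then has mass at least $\frac12$ in $B_R$. The density of $j_0\cdot e_1$ is nonnegative, and it is at least $cR^{-\gamma}$ in $B_R$. By \eqref{eq:linear},
\[
CU(t)\ge|\zeta_R*j_t(0)|\ge cR^{-\gamma}-CR^{-1}\ge c't^{-\gamma/s}
\]
for large $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:N}]
The periodic extension of the particle system solves \eqref{eq:char}. It suffices to verify \eqref{eq:disc} with $A=C\log^2N$.

Let $\mu$ be either $\rin-\mathrm dx$ or $j_0$. Subdivide the period cells into dyadic cubes of sides $\ell_k=2^{-k}L$, for $0\le k\le n$, where $\ell_n\in[1,2)$. Up to periodicity there are at most $2N$ such cubes. By Bernstein's inequality and a union bound, the following bounds hold with probability at least $1-N^{-1}$, simultaneously for all cubes $P$ of side $\ell$:
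\[
|\rin(P)-\ell^d|+\Big|\sum_{x_i\in P}(v_i-\E v_1)\Big|\le C\ell^{d/2}\log N .
\]
Taking $\ell=L$ gives $|v_c-\E v_1|\le CL^{-d/2}\log N$. Hence $|\mu(P)|\le C\ell^{d/2}\log^2N$ for all these cubes. Moreover $\mu(P)=0$ when $P$ is a period cell.

For $\varphi\in\cT_R$, let $\varphi_k$ be its piecewise constant approximation by averages over the cubes of side $\ell_k$. If $R\ge L$, take $k_0=0$. Otherwise choose $k_0$ with $\ell_{k_0}$ comparable to $R$. Write
\[
\varphi=\varphi_{k_0}+\sum_{k_0<k\le n}(\varphi_k-\varphi_{k-1})+(\varphi-\varphi_n).
\]
The integral of the first term against $\mu$ is zero if $R\ge L$, and at most $CR^{d/2}\log^2N$ otherwise. The $k$-th difference is bounded by $C\ell_k/R$ and is supported on $C(R/\ell_k)^d$ cubes. It contributes at most $CR^{d-1}\ell_k^{1-d/2}\log^2N$. The last term contributes at most $CR^{d-1}\log N$. Since $d\ge2$, we conclude that
\[
\|\mu\|_R\le C\,\frac{\log(2R)}R\,\log^2N\le C_\gamma R^{-\gamma}\log^2N.\qedhere
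\]
\end{proof}

\section{A layered sharpness theorem}
When $s>1$, a gap that opens slightly more slowly than ballistically can isolate part of the flock forever. Such a gap can be produced without changing the large-scale mean velocity.

\begin{theorem}[Optimality of the exponent $d+1$]\label{thm:sharp}
Let $d\ge2$, $\beta>d+1$ and $\kappa>0$. There is a $d$-dimensional datum, with $v_c=0$ and $\|j_0\|_R\to0$, in which a hyperplane of agents satisfies $V_t\cdot e_1\ge\frac12$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Let $s=\beta-d>1$, and choose $\varepsilon>0$ with $s(1-3\varepsilon)>1$. Write $y=x\cdot e_d$. For a large $L\ge1$, let $\rin$ be Lebesgue measure on $\{|y|\ge L\}$ plus surface measure on $\{y=0\}$. Give the hyperplane the velocity $e_1$, and give the other agents the velocity
\[
\operatorname{sgn}(y)\,g(|y|)\,e_d,\qquad g(y)=(1+y-L)^{-\varepsilon}.
\]
Then \eqref{eq:dim} holds with $\nu=d$ and $R_0=4L$, and $\|j_0\|_R\le C_LR^{-\varepsilon}$. The constants below do not depend on $L$.

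\emph{Reduction to one dimension.} By uniqueness, each horizontal layer moves rigidly, and the solution is symmetric under $y\mapsto-y$. The hyperplane stays at height zero. Integrating $\kappa\psi$ over a layer gives the weight $k(y)=c(1+y^2)^{-(1+s)/2}$. Let $Y$ and $W$ be the height and vertical velocity of the layer that starts at $y\ge L$. Then
\begin{equation}\label{eq:W}
\dot W=\int_L^\infty b\,(W'-W)\dd y'-qW,
\end{equation}
where
\[
b=k(Y-Y')-k(Y+Y'),\qquad q=k(Y)+2\int_L^\infty k(Y+Y')\dd y' .
\]
As long as all heights are nonnegative, $b\ge0$. The comparison principle then holds for \eqref{eq:W}, by the argument in Step~1 of Theorem~\ref{thm:existence}. It gives $W\ge0$, hence $Y\ge y\ge L$. Since speeds are at most one, this persists for all time, and $y\le Y\le y+t$.

Let $G(t)=\inf_yY$. Since $Y'\ge\max\{G,y'\}$,
\begin{equation}\label{eq:q}
q\le C_1G^{-s},\qquad 2\int_L^\infty k(Y')\dd y'\le C_1G^{-s}.
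\end{equation}
Put $P(t)=C_1\int_0^tG^{-s}$.

\emph{A subsolution.} We have $|Y-Y'|\ge|y-y'|-t$. Since $s>1$,
\[
\int_L^\infty b\,|y-y'|\dd y'\le C_2(1+t)^2 .
\]
Let $\Lambda(t)=C_2\int_0^t(1+\tau)^2\dd\tau$ and $\underline W=e^{-P}g(y+\Lambda)$. The function $g$ is convex and decreasing. Writing $g_y$ for its derivative, we get
\[
\int_L^\infty b\,(\underline W'-\underline W)\dd y'-q\underline W\ge e^{-P}g_y(y+\Lambda)\,\dot\Lambda-\dot P\,\underline W=\partial_t\underline W .
\]
Therefore $W\ge\underline W$.

\emph{Opening of the gap.} For $y\le L+t$ and $\tau\le t$, it follows that $W_\tau\ge ce^{-P(t)}(1+t)^{-3\varepsilon}$, with $c\le1$. For $y\ge L+t$ we already have $Y\ge L+t$. Hence
\[
G(t)\ge L+ce^{-P(t)}\,t\,(1+t)^{-3\varepsilon}.
\]
As long as $P\le1$, this gives
\[
P(t)\le C_1\int_0^\infty\big(L+ce^{-1}\tau(1+\tau)^{-3\varepsilon}\big)^{-s}\dd\tau .
\]
By the choice of $\varepsilon$, the right side is at most $\frac12$ for large $L$. By continuity, $P\le\frac12$ for all time.

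\emph{The isolated layer.} The maximum principle gives $V_t\cdot e_1\ge0$ for all agents. By \eqref{eq:q}, the component $u=V_t\cdot e_1$ on the hyperplane therefore satisfies $\dot u\ge-\dot Pu$. Thus $u\ge e^{-1/2}>\frac12$.
\end{proof}

\section{Discussion and open problems}
The classical threshold $\beta\le1$ is the zero-dimensional case of the threshold $\beta\le\nu+1$. For a flock that fills space, an integrable weight with $\beta\le d+1$ produces alignment from arbitrarily large bounded velocities. If $\beta<d+1$ and the initial averages converge fast enough, it also produces spatial cohesion.

Several questions are not settled here. Theorem~\ref{thm:sharp} concerns uniform alignment in dimensions $d\ge2$, and the agents that it isolates have zero density. We do not know whether mean-square alignment can fail for ergodic data when $\beta>d+1$, or whether the Poisson gas aligns for every positive weight. Optimality of the threshold for $d=1$ is also left open.

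Cohesion is proved only for $\beta<d+1$. For random data it is proved on finite tori, with constants polylogarithmic in $N$, and not for the infinite Poisson gas. Finally, all our velocities are bounded. It would be natural to combine infinite mass with the unbounded velocity tails of \cite{HW,M}, beginning with a Maxwellian gas.

\section{Declaration of Generative AI Use}
This manuscript, including its proofs, was produced by an AI system. It has not been independently refereed.

\end{document}
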